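\documentclass[11pt,a4paper]{article}

\usepackage[left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\noindent{\Large\bfseries A short proof of the bounds on universal families of curves}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A family of simple closed curves on a closed orientable surface of genus $g$ is \emph{universal} if it contains a pants decomposition of each topological type. Fuladi, de Mesmay and Parlier proved that the size of the smallest such family is at most $3^{2g-1}$ and is $\Omega(g^{4/3-\varepsilon})$. We give a short elementary proof. For the upper bound, we write down one polygon for each pair of nested subsets of $\{1,\dots,2g-1\}$. For the lower bound, we count multicurves with few complementary regions. This avoids the enumeration of trivalent graphs and directly gives the bound $\Omega(g^2/\log^2 g)$ of Bin, Fuladi, de Mesmay and Tinarrage. A brief supplement extracts a universal subfamily of size $2^{O(\sqrt g)}$, improving their upper bound $2^{O(\sqrt{g\log g})}$.

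\section{Introduction}

A closed orientable surface of genus $g\geq 2$ can be cut into three-holed spheres along $3g-3$ disjoint simple closed curves. Such pants decompositions fall into finitely many types under homeomorphism, and the number of types grows faster than exponentially with $g$. Since one curve can serve in many decompositions, far fewer curves may suffice to display them all. A family $\Gamma$ of simple closed curves is called \emph{universal} if every pants decomposition is carried to a subset of $\Gamma$ by some homeomorphism of the surface. This notion is due to Fuladi, de Mesmay and Parlier, and our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{FMP}}]\label{T:main}
For $g\geq 2$, a smallest universal family $\Gamma$ on the closed orientable surface of genus $g$ satisfies
\[
|\Gamma|\leq 3^{2g-1}\qquad\text{and}\qquad |\Gamma|=\Omega(g^{4/3-\varepsilon})\quad\text{for every }\varepsilon>0.
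\]
\end{theorem}

For the upper bound we keep the setting of \cite{FMP}. The surface is cut open along $g$ curves, the resulting punctures are placed on a line, and each curve encloses a given puncture or passes above or below it. In \cite[Lemma 4.1]{FMP}, homotopy classes are then assigned by induction over an auxiliary class of rooted trees, put in minimal position, and counted by a double binomial sum. We replace these three steps with one formula. It attaches a function to each set of punctures, in such a way that the function increases with the set. The initial segments of any ordering of the punctures thus slice the plane into strips that contain the punctures in that order. Unions of consecutive strips then give the pants decomposition, just as intervals do in the easy unlabelled case \cite[Section 3.2]{FMP}.

The lower bound in \cite[Lemma 5.2]{FMP} compares the number of subsets of $\Gamma$ with the number of types of pants decompositions, and quotes an asymptotic count of trivalent graphs for the latter. We make the same comparison for \emph{subsets} of pants decompositions. Their dual graphs need not be trivalent, so a single binomial coefficient supplies enough of them.

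Bin, Fuladi, de Mesmay and Tinarrage \cite[Proposition 6]{BFMT} recently improved the two bounds to $2^{O(\sqrt{g\log g})}$ and $\Omega(g^2/\log^2 g)$, in about three pages each. Our proof of Theorem~\ref{T:main} already gives their lower bound, and one further combinatorial lemma removes the logarithm from their upper bound.

\begin{theorem}\label{T:strong}
A smallest universal family $\Gamma$ in genus $g$ satisfies
\[
|\Gamma|=2^{O(\sqrt g)}\qquad\text{and}\qquad |\Gamma|=\Omega(g^2/\log^2 g).
\]
\end{theorem}

Our families are \emph{cut-system based}: every type is realized by a decomposition containing the same $g$ curves, which cut the surface into a sphere with $2g$ holes. Every universal family of this kind has size $2^{\Omega(\sqrt g)}$ by \cite[Proposition 7]{BFMT}, so among these families the order of our exponent is optimal.

\medskip

\noindent{\bf Motivations and related work.}
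Universal families were introduced in connection with the geometry of moduli space, and with the question of whether a single metric allows all graphs on a surface to be drawn with shortest paths. That question is answered negatively for large genus in \cite{BFMT}, which leaves open whether universal families of polynomial size exist.

Two of our ingredients come from other subjects. The count in Lemma~\ref{L:lower} adapts the argument of Babai, Chung, Erd\H{o}s, Graham and Spencer \cite{BCEGS} that a graph containing all graphs with $m$ edges has $\Omega(m^2/\log^2 m)$ edges. The recursion in Lemma~\ref{L:orders} is that of Bentley's $k$-d trees \cite{Ben}, whose square-root behaviour was analysed by Lee and Wong \cite{LW}. The freedom of labelling that we exploit with it was pointed out in \cite[Section 5]{FMP}. Our comparison with \cite{BFMT} rests on its statements and overview, and our arguments may overlap with the details of its Sections 4 and 5.

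\medskip

\noindent{\bf Structure.}
Section~\ref{S:prelim} recalls the dictionary between multicurves and graphs. We construct the curves in Section~\ref{S:labelled} and prove Theorem~\ref{T:main} in Section~\ref{S:closed}. Section~\ref{S:subexp} is needed only for the upper bound in Theorem~\ref{T:strong}. No result of \cite{FMP} or \cite{BFMT} is used in the proofs.

\section{Preliminaries and notations}\label{S:prelim}

We write $\Sigma_g$ for the closed orientable surface of genus $g\geq 2$, and $[n]$ for $\{1,\dots,n\}$. Logarithms are natural, and graphs may have loops and multiple edges. The initial segments of a linearly ordered set include the empty set and the whole set.

A \emph{multicurve} is a finite set of disjoint simple closed curves. Its \emph{dual graph} has a vertex for each complementary region and an edge for each curve, joining the regions on its two sides. We use two standard consequences of the classification of surfaces (see \cite[Section 1.3]{FM} for background).

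\begin{itemize}
\item[(A)] The dual graph of a pants decomposition of $\Sigma_g$ is connected and trivalent, with $2g-2$ vertices and $3g-3$ edges. It determines the decomposition up to homeomorphism.
\item[(B)] A connected graph with $v$ vertices, $g+v-1$ edges and minimum degree at least $3$ is the dual graph of a subset of a pants decomposition of $\Sigma_g$.
\end{itemize}

To see (B), take a sphere with $d$ holes for each vertex of degree $d$, and glue these spheres orientably as the edges prescribe. The result has Euler characteristic $2v-2(g+v-1)=2-2g$, and each piece can be cut into pants because $d\geq 3$.

\section{Labelled punctures}\label{S:labelled}

We view the sphere with punctures $0,1,\dots,n$ as the plane $\R^2$, with puncture $0$ at infinity and puncture $i\in[n]$ at the point $(i,0)$. For $A\subseteq[n]$, let $f_A\colon\R\to\R$ be the function that is affine between consecutive integers and whose value at an integer $i$ is
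\[
f_A(i)=\begin{cases}|A| & \text{if } i\in A,\\ |A|-n & \text{if } i\notin A.\end{cases}
\]
For $A\subsetneq B\subseteq[n]$, we take the strip between $f_A$ and $f_B$ and shrink it by the margin $\delta=3^{-|B\setminus A|}$, as in Figure~\ref{F:strips}:
\[
D(A,B)=\bigl\{(x,y)\;:\;\delta\leq x\leq n+1-\delta,\quad f_A(x)+\delta\leq y\leq f_B(x)-\delta\bigr\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.9,yscale=0.65]
\fill[blue!18] (0.333,-2.667)--(3.667,-2.667)--(3.667,-2.333)--(3,-2.333)--(2,0.667)--(1,-2.333)--(0.333,-2.333)--cycle;
\fill[red!20] (0.333,-1.667)--(1,-1.667)--(2,1.333)--(3,-1.667)--(3.667,-1.667)--(3.667,-0.333)--(3,1.667)--(2,1.667)--(1,-1.333)--(0.333,-1.333)--cycle;
\fill[green!22] (0.333,-0.667)--(1,-0.667)--(2,2.333)--(3,2.333)--(3.667,0.333)--(3.667,0.667)--(3,2.667)--(1,2.667)--(0.333,0.667)--cycle;
\draw (0,-3)--(4,-3) node[right] {$f_{\emptyset}$};
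\draw (0,-2)--(1,-2)--(2,1)--(3,-2)--(4,-2) node[right] {$f_{\{2\}}$};
\draw (0,-1)--(1,-1)--(2,2)--(3,2)--(4,-1) node[right] {$f_{\{2,3\}}$};
\draw (0,0)--(1,3)--(3,3)--(4,0) node[right] {$f_{\{1,2,3\}}$};
\foreach \p in {1,2,3} \node at (\p,0) {$\bullet$};
\node at (1,0.55) {$1$};
\node at (2,-0.6) {$2$};
\node at (3,0.55) {$3$};
\end{tikzpicture}
\caption{The initial segments of the ordering $2,3,1$, and the disks between consecutive ones.}
\label{F:strips}
\end{figure}

\begin{lemma}\label{L:disks}
The set $D(A,B)$ is a closed disk. The punctures of $B\setminus A$ lie in its interior and the others lie outside it. If $A\subsetneq B\subsetneq C$, then $D(A,B)$ and $D(B,C)$ are disjoint and lie in the interior of $D(A,C)$.
\end{lemma}

\begin{proof}
We have $f_B\geq f_A+1$ at the integers, hence everywhere. As $\delta\leq 1/3$, the set $D(A,B)$ is a disk. For $i\in[n]$, we have $f_A(i)\geq 1$ if $i\in A$ and $f_A(i)\leq -1$ otherwise, and likewise for $B$. This locates the punctures. Finally, the graph of $f_B$ separates $D(A,B)$ from $D(B,C)$, and both lie in the interior of $D(A,C)$ because $f_A<f_B<f_C$ and the margin of $D(A,C)$ is strictly smaller than theirs.
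\end{proof}

\section{Surfaces without punctures}\label{S:closed}

\subsection{Upper bound}

Fix disjoint simple closed curves $c_0,\dots,c_{g-1}$ on $\Sigma_g$ whose complement is a sphere with $2g$ punctures. Identify this complement with the punctured plane of Section~\ref{S:labelled}, where $n=2g-1$, so that the two sides of $c_i$ are the punctures $i$ and $g+i$. Each polygon $\partial D(A,B)$ is now a simple closed curve on $\Sigma_g$.

\begin{lemma}\label{L:upper}
The curves $c_i$ and the curves $\partial D(A,B)$, for $A\subsetneq B\subseteq[n]$, form a universal family of size at most $3^{2g-1}$.
\end{lemma}

\begin{proof}
There are $3^n-2^n$ pairs $A\subsetneq B$, and $g\leq 2^n$, which gives the bound on the size.

Let $G$ be the dual graph of a pants decomposition. Cut each of the $g$ edges outside a spanning tree at its midpoint. This gives a tree $T$ with $2g$ leaves, which we label $0,\dots,n$ so that each cut edge yields a pair $\{i,g+i\}$. Root $T$ at the leaf $0$ and draw it in the plane, thereby ordering the remaining leaves $[n]$ from left to right.

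For a vertex $u$ other than the root, the leaves of the subtree at $u$ are consecutive in this order. They therefore form a set $B_u\setminus A_u$, for unique initial segments $A_u\subsetneq B_u$. Put $D_u=D(A_u,B_u)$. If $u$ has left child $\ell$ and right child $r$, then
\[
A_u=A_\ell\subsetneq B_\ell=A_r\subsetneq B_r=B_u .
\]
By Lemma~\ref{L:disks}, the disk $D_u$ thus splits into $D_\ell$, $D_r$ and a pair of pants containing no puncture.

Going down the tree, we see that the curves $\partial D_u$ cut the plane into one piece for each vertex of $T$, with the same adjacencies as in $T$. A trivalent vertex gives a pair of pants. A leaf $i$ gives a disk whose only puncture is $i$; for the root, this is the exterior of $D(\emptyset,[n])$. In $\Sigma_g$, the pieces of the leaves $i$ and $g+i$ join to form an annulus with core $c_i$. Replacing the two boundary curves of each such annulus by its core restores the cut edges. We obtain a pants decomposition inside our family with dual graph $G$, and (A) concludes the proof.
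\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{L:lower}
Every universal family $\Gamma$ on $\Sigma_g$ has size $\Omega(g^2/\log^2 g)$.
\end{lemma}

\begin{proof}
Put $v=\lfloor g/\log g\rfloor$ and $M=\binom v2$, with $g$ large enough that $v<g\leq M$. Start from a fixed path on the vertex set $[v]$, attach a loop at each vertex, and add new edges joining any $g-v$ of the $M$ pairs of vertices. This produces $\binom{M}{g-v}$ distinct graphs on $[v]$, and at most $v!$ of them lie in any one isomorphism class. By (B) and universality, each is the dual graph of a multicurve formed by $g+v-1$ curves of $\Gamma$. In particular $|\Gamma|\geq g$, and the inequalities $(a/b)^b\leq\binom ab\leq(ea/b)^b$ give
\[
\left(\frac{e|\Gamma|}{g}\right)^{g+v}
\geq\binom{|\Gamma|}{g+v-1}
\geq\frac1{v!}\binom{M}{g-v}
\geq g^{-v}\left(\frac Mg\right)^{g-v}
\geq g^{-3v}\left(\frac Mg\right)^{g+v},
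\]
where the last step uses $M/g\leq g$. Since $g^v\leq e^{g}\leq e^{g+v}$, taking roots yields $|\Gamma|\geq M/e^4$.
\end{proof}

With Lemmas~\ref{L:upper} and~\ref{L:lower}, the proof of Theorem~\ref{T:main} is complete.

\section{Choosing the labels: a subexponential improvement}\label{S:subexp}

The proof of Lemma~\ref{L:upper} uses $D(A,B)$ only when $A$ and $B$ are initial segments of the order on the leaves, and it allows us to number the cut edges as we like. With a good numbering, few sets ever occur as initial segments.

\begin{lemma}\label{L:orders}
For every $m\geq 1$ there are families $\X,\Y$ of subsets of $[m]$, with $|\X|\,|\Y|\leq 2^{8\sqrt m}$, that have the following property. Any set of $m$ elements carrying two linear orders can be numbered by $[m]$ so that all initial segments of the first order belong to $\X$ and all those of the second belong to $\Y$.
\end{lemma}

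\begin{proof}
Put $s_k=3\cdot 2^{(k-1)/2}$, so that $s_{k+2}=2s_k$. We show by induction on $k$ that for $0\leq m\leq 2^k$ the property can be achieved with
\[
|\X|\leq 2^{s_k-1}\qquad\text{and}\qquad|\Y|\leq 2^{s_{k+1}-2}.
\]
This suffices, since for $m\geq 1$ the least admissible $k$ satisfies $s_k+s_{k+1}\leq 3(1+\sqrt2)\sqrt m\leq 8\sqrt m$. For $k=0$, let both families consist of all subsets of $[m]$.

For $m\leq 2^{k+1}$, put $a=\lfloor m/2\rfloor$. The induction hypothesis provides families $\X',\Y'$ on $[a]$ and, after a shift, families $\X'',\Y''$ on $[m]\setminus[a]$. Given a set with two orders, split it into its $a$ smallest elements for the first order and the rest. Number these two parts by $[a]$ and $[m]\setminus[a]$ using the induction hypothesis, \emph{with the roles of the two orders exchanged}. The initial segments of the first and second order then belong respectively to
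\[
\X=\Y'\cup\{[a]\cup Y: Y\in\Y''\}
\qquad\text{and}\qquad
\Y=\{X'\cup X'': X'\in\X',\ X''\in\X''\}.
\]
These families satisfy $|\X|\leq 2^{s_{k+1}-1}$ and $|\Y|\leq 2^{2s_k-2}=2^{s_{k+2}-2}$, as required.
\end{proof}

\begin{lemma}\label{L:subexp}
The family of Lemma~\ref{L:upper} has a universal subfamily of size at most $g+4\cdot 2^{16\sqrt g}$.
\end{lemma}

\begin{proof}
Fix $\X$ and $\Y$ as in Lemma~\ref{L:orders} for $m=g-1$, and let
\[
\F=\bigl\{X\cup Z\cup(g+Y)\;:\;X\in\X,\ Z\subseteq\{g\},\ Y\in\Y\bigr\},
\]
where $g+Y=\{g+y:y\in Y\}$. Then $|\F|\leq 2\cdot 2^{8\sqrt g}$.

In the proof of Lemma~\ref{L:upper}, root $T$ at a leaf and draw it before choosing the labels. Label the root $0$ and the other leaf of the same cut edge $g$. Each of the $g-1$ remaining cut edges has a left leaf and a right leaf. The positions of the left leaves define a first order on these edges, and the positions of the right leaves define a second. Number the edges by Lemma~\ref{L:orders}, and label the left and right leaves of edge $i$ by $i$ and $g+i$.

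An initial segment of the leaves picks out an initial segment of the left leaves, an initial segment of the right leaves, and possibly the leaf $g$. It therefore belongs to $\F$. Hence the curves $c_i$, together with the curves $\partial D(A,B)$ for $A\subsetneq B$ in $\F$, already form a universal family.
\end{proof}

Theorem~\ref{T:strong} follows from Lemmas~\ref{L:lower} and~\ref{L:subexp}.

\end{document}
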